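# Noncommutative Grassmannians: the moduli functor and the failure of coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efimov, Lunts and Orlov gave evidence that their noncommutative Grassmannian is a moduli space of linear subspaces, and they expected its coordinate ℤ-algebra to be coherent. We construct the missing moduli functor and prove a fine moduli theorem, with finitely presented affine charts. We then disprove the coherence conjecture. For every m ≥ 2 it fails in all but finitely many ambient dimensions, and for m = 2 it fails in every dimension at least five.

## 1. Introduction

Let $k$ be a field, $V$ a vector space of dimension $n$, and $1\le m\le n-1$. Put
$$d=n-m,\qquad S=\operatorname{Sym}V^*,\qquad \mathbb P=\operatorname{Proj}S .$$
Algebras are associative and unital over $k$. Let $\mathcal A=\mathcal A^{m,V}$ be the ℤ-algebra defining the noncommutative Grassmannian $\operatorname{NGr}(m,V)$ of [ELO]. Let $X(R)$ be its set of points over an algebra $R$.

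### Previous results

The main result of [ELO] on these spaces consists of three pieces of evidence that $\operatorname{NGr}(m,V)$ is a "true moduli space".

1. Its perfect complexes form the category $\mathcal T=\langle\mathcal O(-d),\dots,\mathcal O\rangle\subset D^b(\mathbb P)$.
2. Its $k$-points $x_W$ correspond to the subspaces $W\subset V$ with $1\le\dim W\le m$.
3. If $\dim W=m$, the completed local ring at $x_W$ is the noncommutative deformation ring of $\mathcal O_{\mathbb P(W)}$.

The authors leave two problems open. They have no moduli functor. They also expect every $\mathcal A^{m,V}$ to be coherent [ELO, Remark 8.23], which would identify $\mathcal T$ with the derived category of coherent sheaves on $\operatorname{NGr}(m,V)$.

On the first problem, Kawamata [K] describes local models carrying families of linear subspaces. For $(m,n)=(2,4)$ he glues them into a noncommutative scheme, in a different framework.

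On the second, coherence is classical for $m=1$. It was proved by Minamoto and Piontkovski for $d=1$ [M, P1], and in Piontkovski's preprint [P2] for $d=2$. Non-coherent regular algebras are known to exist [G]. To my knowledge, no case of the conjecture for $\mathcal A^{m,V}$ with $m\ge2$ and $d\ge3$ had been decided.

### New results

**Definition.** Let $1\le w<n$ and $c=n-w$. For an algebra $R$, let $\operatorname{Lin}_w(R)$ be the set of graded quotients $M$ of the left $R\otimes S$-module $R\otimes S$ with the following two properties.

- $M$ is $R$-flat and has a resolution
$$K:\quad 0\to Q_c\otimes S(-c)\to\dots\to Q_1\otimes S(-1)\to R\otimes S,$$
where the $Q_a$ are finitely generated projective left $R$-modules. We put $Q_0=R$.
- The dual complex $K^\vee$ is also a resolution of an $R$-flat module.

In each internal degree, $K$ and $K^\vee$ are split resolutions of projective $R$-modules. So $\operatorname{Lin}_w$ is a functor on all algebras.

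Over a field, the two conditions say that $M$ is cut out by exactly $c$ independent linear forms. Hence for commutative $R$ we have $M=\operatorname{Sym}_RM_1$ and $\operatorname{Lin}_w(R)=\operatorname{Gr}(w,V)(R)$.

Let $R_w$ be the algebra with generators $x_{ij}$ ($1\le i\le c$, $1\le j\le w$) and relations
$$[x_{ij},x_{i'j}]=0,\qquad [x_{ij},x_{i'j'}]+[x_{ij'},x_{i'j}]=0 .$$
Its completion appears in [ELO, §10], and it is the local model of [K].

**Theorem A (moduli).** Let $1\le w\le m$. In (b) and (d), assume that $d\ge2$ or $w=m$.

**(a)** For every algebra $R$ there is a natural injection $\operatorname{Lin}_w(R)\hookrightarrow X(R)$. It sends $\operatorname{Sym}W^*$ to $x_W$.

**(b)** Let $J\subset R$ be a nilpotent ideal. A point of $X(R)$ lies in $\operatorname{Lin}_w(R)$ as soon as its reduction lies in $\operatorname{Lin}_w(R/J)$.

**(c)** Let $d\ge2$. Suppose $J\subset R$ is a nilpotent ideal and $R/J$ is commutative and noetherian with connected spectrum. Then
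$$X(R)=\bigsqcup_{w=1}^m\operatorname{Lin}_w(R).$$
For such $R$, the set $\operatorname{Lin}_w(R)$ consists of all $R$-flat graded quotients of $R\otimes S$ that reduce to a point of $\operatorname{Gr}(w,V)(R/J)$.

**(d)** If $\dim W=w$, then $x_W$ lies in a subfunctor of $\operatorname{Lin}_w$ that is represented on all algebras by $R_w$. The completed local ring of $X$ at $x_W$ is the completion of $R_w$ at the ideal $(x_{ij})$.

**(e)** Let $M$ be the universal family over $R_w$. The functor $L\mapsto L\otimes_{R_w}\widetilde M$, from right $R_w$-modules to quasi-coherent sheaves on $\mathbb P$, induces isomorphisms on all Ext groups.

Part (c) makes $\operatorname{NGr}(m,V)$ a fine moduli space on nilpotent noncommutative thickenings of noetherian affine schemes. Part (d) makes statement 3 above algebraic and, for $d\ge2$, extends it to every $k$-point.

**Theorem B (non-coherence).** Over any field, $\mathcal A^{m,V}$ is neither right nor left coherent in each of the following cases:

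- $m=2$ and $n\ge5$;
- $m\ge3$ and $n\ge6(m-1)$.

Together with [M, P1, P2], this shows that $\mathcal A^{2,V}$ is coherent exactly when $n\le4$. Those three papers are not used in the proofs. I do not settle the range $m\ge3$, $m+3\le n<6(m-1)$.

The proof of Theorem A(a) adapts the treatment of $k$-points in [ELO, §9]. Lemma 4.1 below is a form of the Bernstein–Gelfand–Gelfand correspondence. Periodic complexes were used by Nguyen [N] for the related problem of showing that Veronese rings are not absolutely Koszul. Tensor products as a source of bad Koszul algebras go back to Roos [R].

## 2. Facts used from [ELO]

**(F1)** [ELO, §§7–8]. The algebra $\mathcal A$ is quadratic. Its generators are $\mathcal A_{i,i+1}=\Lambda^dV$ if $d+1$ divides $i$, and $\mathcal A_{i,i+1}=V^*$ otherwise. The relations are the natural copy of $\Lambda^2V^*$ in $V^*\otimes V^*$, and the natural copies of $\Lambda^{d-1}V$ in $\Lambda^dV\otimes V^*$ and $V^*\otimes\Lambda^dV$. The algebra is Koszul of global dimension $d+1$, and its quadratic dual is Frobenius.

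**(F2)** [ELO, §§8–9]. There are objects $E_i\in\mathcal T$, $i\in\mathbb Z$, with the following properties.

- $E_i=\mathcal O(i)$ for $-d\le i\le0$.
- For $i\le j$, $\operatorname{Hom}^*(E_i,E_j)=\mathcal A_{ij}$, concentrated in degree $0$.
- $E_{i-d-1}=\Phi E_i$, where $\Phi[d]$ is the Serre functor of $\mathcal T$.
- The Koszul complexes formed from the $E_i$ have zero convolution.

**(F3)** [ELO, §§9–10]. A point of $X(R)$ is, up to isomorphism, a functor $\mathcal F$ from $\mathcal A$ to flat right $R$-modules, with an isomorphism $\mathcal F(0)\cong R$, such that all Koszul complexes
$$0\to\mathcal F(i-d-1)\to\dots\to\mathcal A_{i-1,i}\otimes\mathcal F(i-1)\to\mathcal F(i)\to0\tag{1}$$
are exact. The two ends of these complexes reconstruct the point from the submodule $\mathcal F(-1)\subset V\otimes R$. Over a field, the subspaces that occur are those of dimension $1,\dots,m$.

## 3. Proof of Theorem A

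**Lemma 3.1.**

1. For $i\le0$, the object $E_i$ lies in $D^{\le0}(\mathbb P)$.
2. For $d<a<n$ and all $i$, we have $\operatorname{Hom}^*(E_i,\mathcal O(-a))=0$.
3. Let $0\le a\le d$. Then $\operatorname{Hom}^*(E_i,\mathcal O(-a))$ is concentrated in degree $0$ if $i\le0$, and in degree $d$ if $i>0$. In the second case, naturally in $\mathcal O(-a)$,
$$\operatorname{Hom}^d(E_i,\mathcal O(-a))^*\cong\operatorname{Hom}(E_{1-i},\mathcal O(a-d)).$$

*Proof.* Beilinson's decomposition $D^b(\mathbb P)=\langle\mathcal O(1-n),\dots,\mathcal O(-d-1),\mathcal T\rangle$ gives part 2.

It also shows that the right adjoint $\operatorname{pr}$ of the inclusion of $\mathcal T$ is a composite of $m-1$ mutations through line bundles $\mathcal L$:
$$Y\longmapsto\operatorname{Cone}\big(Y\to\mathbf R\!\operatorname{Hom}(Y,\mathcal L)^*\otimes\mathcal L\big)[-1].$$
Each mutation takes $D^{\le q}$ into $D^{\le q+1}$. Serre duality on $\mathbb P$ gives $\Phi(Y)=\operatorname{pr}(Y(-n))[m-1]$. So $\Phi$ preserves $D^{\le0}$, which proves part 1.

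For $i\le0$, part 3 follows from (F2) and the cohomology of line bundles. The anti-equivalence $Y\mapsto Y^\vee(-d)$ of $\mathcal T$ conjugates $\Phi$ to $\Phi^{-1}$. It sends $E_i$ to $E_{-d-i}$ for $-d\le i\le0$, and hence for all $i$. Therefore
$$\operatorname{Hom}^q(E_i,\mathcal O(-a))^*\cong\operatorname{Hom}^{d-q}(\mathcal O(-a),E_{i-d-1})\cong\operatorname{Hom}^{d-q}(E_{1-i},\mathcal O(a-d)).$$
This gives the case $i>0$. ∎

### Part (a)

We use one elementary fact. Let $C$ be a bounded complex of finitely generated projective modules in degrees $\le0$. Suppose that $L\otimes_RC$ has no negative cohomology for any module $L$. Then $C$ resolves $H^0(C)$, which is flat and finitely presented. So $C$ is a split resolution of a projective module.

Let $M\in\operatorname{Lin}_w(R)$. Put $\epsilon=0$ for $i\le0$ and $\epsilon=d$ for $i>0$. Let $C_i$ be the complex induced by $K$ that has the term
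$$Q_a\otimes\operatorname{Hom}^\epsilon(E_i,\mathcal O(-a))\quad\text{in degree }\epsilon-a,\qquad 0\le a\le d.$$
By Lemma 3.1, the complex $L\otimes_RC_i$ computes $\operatorname{Hom}^*(E_i,L\otimes_R\widetilde M)$ for every right $R$-module $L$.

Suppose $i\le0$. These groups vanish in negative degrees by Lemma 3.1(1). So $C_i$ is a split resolution of a finitely generated projective module.

Suppose $i>0$. By Lemma 3.1(3), the $R$-dual of $C_i$ is obtained by applying $\operatorname{Hom}(E_{1-i},-)$ to the complex
$$Q_0^*\otimes\mathcal O(-d)\to\dots\to Q_d^*\otimes\mathcal O,$$
placed in degrees $-d,\dots,0$. Since $d\le c$, this is an initial segment of the sheafification of $K^\vee(-d)$. It is therefore a resolution of a sheaf, and it remains one after tensoring with any left $R$-module. As $1-i\le0$, the previous argument applies to the dual of $C_i$.

Thus for every $i$, $\operatorname{Hom}^*(E_i,\widetilde M)$ is a finitely generated projective module $N(i)$ in degree $0$, and its formation commutes with base change. Moreover $N(-a)=M_a$ for $0\le a\le d$.

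By the last property in (F2), the Koszul complexes of $N$ are exact. They are bounded complexes of projective $R$-modules, so they split. Hence $\mathcal F(i)=N(i)^*$ is a point of $X(R)$.

The submodule $\mathcal F(-1)=M_1^*\subset V\otimes R$ determines $Q_1$, and so it determines $M$. This proves (a).

### Part (b)

Bars denote reduction modulo $J$. We use the following standard fact about a nilpotent ideal. If $\bar P$ is finitely generated projective and $\operatorname{Tor}_1^R(\bar R,P)=0$, then $P$ is finitely generated projective.

**Lemma 3.2.** If $M$ is an $R$-flat graded quotient of $R\otimes S$ and $\bar M\in\operatorname{Lin}_w(\bar R)$, then $M\in\operatorname{Lin}_w(R)$.

*Proof.* Each $M_a$ is finitely generated projective. By induction on $a$, the $a$-th syzygy module of $M$ is degreewise finitely generated projective and reduces to the $a$-th syzygy module of $\bar M$. By Nakayama's lemma it is generated in degree $a$, and it is zero for $a>c$. This gives a resolution $K$ of the required form that lifts $\bar K$.

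A map of finitely generated projective modules is split injective if its reduction is. Apply this in each internal degree along $K^\vee$, starting from the left. It follows that $K^\vee$ resolves an $R$-flat module. ∎

Now let $\mathcal F\in X(R)$ reduce to the point defined by $\bar M\in\operatorname{Lin}_w(\bar R)$. All $\mathcal F(i)$ are finitely generated projective, so the complexes (1) split. Put
$$N_a=\mathcal F(-a)^*,\qquad Q_1=\ker(R\otimes V^*\twoheadrightarrow N_1),\qquad M=(R\otimes S)/(Q_1).$$
Then $M$ reduces to $\bar M$.

Let $Z$ be the kernel of $Q_1\otimes S(-1)\to R\otimes S$, and let $Z'$ be the corresponding kernel over $\bar R$. Then
$$\operatorname{Tor}_1^R(\bar R,M)=\operatorname{coker}(Z\to Z').$$

If $d=1$ and $w=m$, then $c=1$ and $Z'=0$. If $d\ge2$, the dual of (1) gives
$$N_2=\operatorname{coker}(R\otimes\Lambda^2V^*\to N_1\otimes V^*)=M_2.$$
So $M_2$ is projective, and $Z\to Z'$ is surjective in degree $2$. Since $Z'$ is generated in degree $2$, the map is surjective.

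In both cases $M$ is flat, so $M\in\operatorname{Lin}_w(R)$ by Lemma 3.2. The point it defines has the same submodule $\mathcal F(-1)\subset V\otimes R$ as $\mathcal F$. By (F3), that point is $\mathcal F$.

### Part (c)

The last sentence of (c) is Lemma 3.2. For the displayed equality, part (b) lets us assume $J=0$.

By (1), $\mathcal F(i+1)$ is a quotient of a finite sum of copies of $\mathcal F(i)$, and $\mathcal F(i-1)$ is a submodule of such a sum. So all $\mathcal F(i)$ are finitely generated, hence projective, and (1) splits.

Thus $\mathcal F(-1)$ is a direct summand of $V\otimes R$ of some constant rank $w$. Applying (F3) over a residue field gives $1\le w\le m$. By (F3) again, $\mathcal F$ is the point defined by $\operatorname{Sym}_R\mathcal F(-1)^*$.

### Part (d)

Choose a decomposition $V=W\oplus U$, with coordinates $t_1,\dots,t_w$ on $W$ and $u_1,\dots,u_c$ on $U$. Consider the graded quotients $M$ for which $R[t]\to M$ is bijective.

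On such a quotient, $u_i$ acts by right multiplication by a linear form $x_i(t)=\sum_jx_{ij}t_j$ with $x_{ij}\in R$. The only constraint is that the $x_i(t)$ commute. This constraint is exactly the set of relations of $R_w$, so $R_w$ represents these quotients.

Each such $M$ lies in $\operatorname{Lin}_w(R)$. Take for $K$ the Koszul complex of the commuting elements $u_i-x_i(t)$, and filter it by degree in $u$. The associated graded complexes of $K$ and $K^\vee$ are Koszul complexes of $u_1,\dots,u_c$. So both resolve free $R[t]$-modules of rank one.

Now let $R$ be local artinian with residue field $k$. By (b), every lift of $x_W$ to $X(R)$ comes from some $M\in\operatorname{Lin}_w(R)$. By Nakayama's lemma and flatness, $R[t]\to M$ is bijective. So the lifts are the homomorphisms $R_w\to R$ that send every $x_{ij}$ into the maximal ideal. This identifies the completed local ring.

### Part (e)

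Write $\mathcal G_L=L\otimes_{R_w}\widetilde M$. This sheaf has a resolution with terms $L\otimes\Lambda^aU^*\otimes\mathcal O(-a)$. For $a\ge0$, the sheaf $\mathcal G_{L'}(a)$ has global sections $L'\otimes S^aW^*$ and no higher cohomology. Hence $\operatorname{Ext}^*(\mathcal G_L,\mathcal G_{L'})$ is computed by the complex
$$\operatorname{Hom}_k(L,L')\otimes\bigoplus_a\Lambda^aU\otimes S^aW^* .$$
Up to sign, its differential is $\phi\otimes\gamma\mapsto\sum[x_{ij},\phi]\otimes(e_i\otimes t_j)\gamma$, where $(e_i)$ is the basis dual to $(u_i)$.

The graded commutative algebra $\bigoplus_a\Lambda^aU\otimes S^aW^*$ is Koszul, with quadratic dual $R_w$ [ELO, §10]. The Koszul bimodule resolution of $R_w$ shows that the same complex computes $\operatorname{Ext}^*_{R_w}(L,L')$.

In particular, the higher groups $\operatorname{Ext}^q(\mathcal G_L,\mathcal G_{L'})$ vanish for injective $L'$. So the map induced by the functor $L\mapsto\mathcal G_L$ is a morphism of universal δ-functors in $L'$. It is bijective in degree $0$, and hence in all degrees. ∎

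## 4. A criterion for non-coherence

From now on $m\ge2$. The only input from [ELO] in the rest of the paper is (F1).

### Reindexing the algebra

Put
$$D=\{qn+s:\ q\in\mathbb Z,\ 0\le s\le d\},$$
and relabel the object $-(q(d+1)+s)$ of $\mathcal A$ as $qn+s$. Consecutive elements of $D$ differ by $1$ or by $m$.

A volume form identifies $\Lambda^dV$ with $\Lambda^mV^*$, and $\Lambda^{d-1}V$ with $\Lambda^{m+1}V^*$. So a right $\mathcal A$-module consists of vector spaces $N_a$ for $a\in D$, together with maps
$$N_a\otimes\Lambda^{b-a}V^*\to N_b\qquad(a<b\text{ consecutive in }D).$$
The relations say that, for consecutive $a<b<b'$, the composite action vanishes on the subspace
$$\Lambda^{b'-a}V^*\subset\Lambda^{b-a}V^*\otimes\Lambda^{b'-b}V^* .$$
The reflection $a\mapsto d-a$ gives $\mathcal A\cong\mathcal A^{op}$, so it suffices to treat right coherence.

View exterior powers as spaces of alternating tensors. A tensor that is alternating in each pair of adjacent positions is alternating. So the intersection of the relation spaces along the path from $a$ to $b$ is $\Lambda^{b-a}V^*$.

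Let $k_b$ be the simple left module at $b$. Since $\mathcal A$ is Koszul, $\operatorname{Tor}^{\mathcal A}_*(N,k_b)$ is the homology of
$$\bigoplus_{a\in D,\ a\le b}N_a\otimes\Lambda^{b-a}V^*.\tag{2}$$
The summand indexed by $a$ has homological degree $\#(D\cap[a,b))$. The differential is comultiplication followed by the action.

Define $\psi:\mathbb Z\to\mathbb Z$ by $\psi(0)=0$ and
$$\psi(a+1)=\begin{cases}\psi(a),&a\in D,\\ \psi(a)+1,&a\notin D.\end{cases}$$
For $a\le b$ we then have
$$\psi(a)+(b-a)=\psi(b)+\#(D\cap[a,b)).\tag{3}$$

### From complexes of $S$-modules to $\mathcal A$-modules

Complexes of graded $S$-modules are now indexed homologically. Bidegree $(j,a)$ means homological degree $j$ and internal degree $a$. Write $T_j(G)_a$ for the homology of the Koszul complex $G\otimes\Lambda V^*$ in bidegree $(j,a)$. Thus $T_j(G)=\operatorname{Tor}_j^S(G,k)$.

**Lemma 4.1.** Let $G$ be a complex of graded $S$-modules that is zero in negative internal degrees. Assume:

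1. $H_j(G)_a=0$ unless $a\in D$ and $j\le\psi(a)$;
2. $T_j(G)_b=0$ whenever $b\in D$ and $j<\psi(b)$.

Then the spaces $N_a=H_{\psi(a)}(G)_a$ form an $\mathcal A$-module, and for all $b\in D$,
$$\operatorname{Tor}_i^{\mathcal A}(N,k_b)\cong T_{\psi(b)+i}(G)_b .$$

*Proof.* The differential of $G\otimes\Lambda V^*$ is $d_G+\delta$, with $\delta=\sum_\nu x_\nu\otimes\iota_\nu$. Here $(x_\nu)$ is a basis of $V^*$, and $\iota_\nu$ is contraction with the dual basis vector.

Choose a $k$-linear deformation retraction of $G$ onto $H=H(G)$ that preserves internal degree. Call its inclusion $s$, its projection $p$ and its homotopy $h$. By the homological perturbation lemma, $T(G)$ is the homology of $H\otimes\Lambda V^*$ with the differential
$$\partial=\sum_{r\ge1}\pm\,p\,\delta\,(h\delta)^{r-1}s .$$
The sum is finite because $\delta$ lowers exterior degree. The $r$-th term has the form $\sum_{|I|=r}f_I\otimes\iota_I$, where $f_I:H\to H$ has bidegree $(r-1,r)$.

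*Step 1: $H$ is concentrated in the bidegrees $(\psi(a),a)$ with $a\in D$.* Suppose not. Choose the least $b$ such that $H_j(G)_b\ne0$ for some $j<\psi(b)$. Then $b\in D$, and $H_j(G)_b\otimes1$ consists of cycles.

A boundary there must come from summands $H_{j'}(G)_a\otimes\Lambda^{b-a}V^*$ with $a<b$. For a nonzero such summand, $a\in D$, and $j'=\psi(a)$ by the choice of $b$. By (3), its homological degree is at least $\psi(b)+1$, which exceeds $j+1$. So none of the nonzero cycles is a boundary. Hence $T_j(G)_b\ne0$, contradicting assumption 2.

*Step 2: the module structure.* A component $f_I:N_a\to N_b$ can be nonzero only if $\psi(b)-\psi(a)=b-a-1$. By (3), this says that $a$ and $b$ are consecutive in $D$. These components define maps $N_a\otimes\Lambda^{b-a}V^*\to N_b$.

For consecutive $a<b<b'$, the equation $\partial^2=0$ on $N_a\otimes\Lambda^{b'-a}V^*$ is the defining relation of $\mathcal A$. So $N$ is an $\mathcal A$-module.

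*Step 3: the Tor groups.* In internal degree $b\in D$, the complex $(H\otimes\Lambda V^*,\partial)$ is the complex (2), up to the signs of its differentials. By (3), its homological grading is shifted by $\psi(b)$. ∎

### Periodic complexes

Put $\mu=n/(m-1)$. Define the **level** of the bidegree $(j,a)$ to be
$$\ell(j,a)=a-\mu j .$$

A **periodic complex** is a doubly infinite complex $F$ of finitely generated graded free modules over a polynomial ring, with two further properties. The entries of its differential have positive degree. It is also equipped with an automorphism $\tau$ of bidegree $(2(m-1),2n)$. Note that $\tau$ preserves level.

**Proposition 4.2.** Suppose there is a periodic complex $F$ over $S$ such that:

1. all homology of $F$ has level $>d+1-\mu$;
2. all free generators of $F$ have level $<-\mu$;
3. some free generator has internal degree in $D$.

Then $\mathcal A$ is not right coherent.

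*Proof.* The function $a-\mu\psi(a)$ has period $n$. It rises from $0$ to $d+1$ on $[0,d+1]$ and falls back to $0$ on $[d+1,n]$. So its values lie in $[0,d+1]$.

It follows that $j\ge\psi(a)+1$ implies $\ell(j,a)\le d+1-\mu$, and that $j\le\psi(a)+1$ implies $\ell(j,a)\ge-\mu$. The first two hypotheses therefore give
$$H_j(F)_a=0\ \text{ for }j>\psi(a),\qquad (F_j\otimes_Sk)_a=0\ \text{ for }j\le\psi(a)+1.\tag{4}$$

Let $G$ be the subquotient complex of $F$ formed by the bidegrees with $j\ge0$ and $a\ge0$. It has the following properties.

- **(P1)** $G$ lives in bidegrees with $j,a\ge0$, and is finite-dimensional in each internal degree.
- **(P2)** $H_j(G)_a=0$ for $j>\psi(a)$.
- **(P3)** $T_j(G)_b\cong(F_j\otimes_Sk)_b$ for $j\ge0$ and $b\in D$ with $b\ge n$.

Property (P1) follows from periodicity. Property (P2) follows from (4), since the truncation creates new homology only at $j=0$, and $\psi(a)\ge0$ for $a\ge0$. For (P3), the Koszul complex in internal degree $b\ge n$ does not see the truncation in $a$, and $F\otimes_Sk$ has zero differential.

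We now remove the homology in internal degrees outside $D$. Go through the positive integers $v\notin D$ in increasing order. At stage $v$, choose cycles representing a basis of $H_*(G)_v$, and replace $G$ by the cone of the resulting map
$$S(-v)\otimes H_*(G)_v\to G .$$

This changes nothing in internal degrees below $v$, and it kills the homology in degree $v$. In a degree $a>v$, new homology can occur only in homological degrees
$$j\le\psi(v)+1=\psi(v+1)\le\psi(a).$$
The groups $T_j(G)_b$ change only for $b=v$, which is not in $D$. So (P1)–(P3) are preserved.

Each internal degree stabilises after finitely many stages. The limit $G$ satisfies (P1)–(P3) and has homology only in internal degrees belonging to $D$. This gives the first assumption of Lemma 4.1. The second assumption holds for $b\le d$ by (P1), because $\psi=0$ on $[0,d]$. It holds for $b\ge n$ by (P1), (P3) and (4).

Lemma 4.1 now gives an $\mathcal A$-module $N$ with finite-dimensional components, zero in negative degrees, such that
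$$\operatorname{Tor}_i^{\mathcal A}(N,k_b)\cong(F_{\psi(b)+i}\otimes_Sk)_b\qquad(b\in D,\ b\ge n).$$

By (4), the right side vanishes for $i=0,1$. So all generators and relations of $N$ lie in degrees $0,\dots,d$, and $N$ is finitely presented.

By hypothesis 3, periodicity and (4), the right side is nonzero for infinitely many pairs $(i,b)$. If $\mathcal A$ were coherent, $N$ would have a resolution of length at most $d+1$ by finitely generated projective modules. Only finitely many of these groups would then be nonzero. ∎

## 5. Proof of Theorem B

We need periodic complexes whose homology has much higher level than their generators. We first obtain a small gap using two variables. Tensor products then add the gaps together.

### A complex in two variables

Assume $\mu\ge5$, and let $B=k[x,y]$. Put
$$z_j=\lceil\mu j\rceil,\qquad a_j=\Big\lfloor\frac{z_j-z_{j-1}}2\Big\rfloor,\qquad b_j=\Big\lceil\frac{z_j-z_{j-1}}2\Big\rceil .$$
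The Koszul resolution of the regular sequence $x^{a_j},y^{b_j}$, suitably twisted, is
$$0\to B(-z_j)\xrightarrow{\ \alpha_j\ }C_j\xrightarrow{\ \beta_j\ }B(-z_{j-1}),\qquad C_j=B(-z_j+b_j)\oplus B(-z_j+a_j).$$

Splice these resolutions using the differentials $\alpha_{j-1}\beta_j:C_j\to C_{j-1}$. Since $z_{j+m-1}=z_j+n$, the result is a periodic complex $C$. Its homology is
$$H_j(C)\cong\operatorname{coker}\beta_{j+1}=\big(B/(x^{a_{j+1}},y^{b_{j+1}})\big)(-z_j).\tag{5}$$
So all homology of $C$ has level $\ge0$.

We have $z_j-\mu j\le1-\frac1{m-1}$. If $\mu\ge6$, then $a_j,b_j\ge3$, and every generator of $C$ has level at most
$$-2-\frac1{m-1}.\tag{6}$$

### Tensor products

A periodic complex is a differential graded module over $L=k[\tau^{\pm1}]$, where $\tau$ has even homological degree. Take periodic complexes in disjoint sets of variables. Their tensor product over $L$ is a periodic complex over the polynomial ring in all the variables, and the levels of generators add.

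Every graded $L$-module is free, so the Künneth formula holds over $L$. Hence the levels of homology add as well.

### The case $n\ge6(m-1)$, with $m\ge2$

Let $r=\lfloor n/2\rfloor$. Take the tensor product over $L$ of $r$ copies of $C$ in disjoint pairs of variables. If $n$ is odd, extend scalars to $S$. Call the result $F$.

All homology of $F$ has level $\ge0$. We have $2r\ge n-1$ and $r\ge3(m-1)$. By (6), every generator of $F$ has level at most
$$-2r-\frac r{m-1}\le-(n+2).$$

Put $s=\lceil\mu\rceil-2$. Then $0\le s\le d$, because $6\le\mu\le n-m+2$. Shift both gradings of $F$ so that a generator of maximal level has bidegree $(2,s)$. Its level satisfies
$$-\mu-2\le s-2\mu<-\mu .$$
So hypotheses 2 and 3 of Proposition 4.2 hold. All homology now has level at least
$$(-\mu-2)+(n+2)=n-\mu>d+1-\mu,$$
which is hypothesis 1. Hence $\mathcal A$ is not coherent.

### The case $m=2$, $n=5$

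Here $\mu=5$, $d=3$, $a_j=2$ and $b_j=3$. The generators of $C$ have levels $-2$ and $-3$. We use three copies of $C$ and then eliminate one variable.

Write $S=k[x_1,y_1,x_2,y_2,x_3]$, and adjoin a variable $u$ of degree $3$. Take copies of $C$ in the variables $(x_1,y_1)$ and $(x_2,y_2)$. The entries of $C$ are polynomials in $x^2$ and $y^3$, so we may form a third copy with $x_3^2$ and $u$ in their place.

Let $\widetilde F$ be the tensor product over $L$ of the three copies. It is a periodic complex over $S[u]$, with generators of levels $-6,-7,-8,-9$. By (5) and the Künneth formula, its homology is a sum of copies of
$$Q=S/(x_1^2,\,x_2^2,\,x_3^2,\,y_1^3,\,y_2^3).$$
Each copy is generated in level $0$, and $u$ acts on it by zero.

Let $g=x_1x_2x_3+y_1^2y_2$. For a linear form $\lambda=\sum p_ix_i+q_1y_1+q_2y_2$, we have in $Q$
$$\lambda g=(p_1x_1+p_2x_2+p_3x_3+q_2y_2)\,y_1^2y_2+(q_1y_1+q_2y_2)\,x_1x_2x_3 .$$
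The six monomials on the right are linearly independent in $Q$. So multiplication by $g$ is injective on $Q$ in degrees $\le1$.

Put $F=\widetilde F/(u-g)\widetilde F$, a periodic complex over $S$. There is an exact sequence
$$H_j(\widetilde F)_a\to H_j(F)_a\to H_{j-1}(\widetilde F)_{a-3}\xrightarrow{\ -g\ }H_{j-1}(\widetilde F)_a .$$
Suppose $\ell(j,a)\le-1$. Then the first term is zero. The third term has level $\ell(j,a)+2\le1$, so the last map is injective. Thus $H_j(F)_a=0$.

So the homology of $F$ has level $>-1=d+1-\mu$. Its generators have level $<-5=-\mu$. A generator of level $-7$ has internal degree congruent to $3$ modulo $5$, and such degrees lie in $D$. Proposition 4.2 applies, and Theorem B is proved. ∎
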